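# The Listsize Capacity of Every Discrete Memoryless Channel with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunte and Lapidoth proved that the listsize capacity of a discrete memoryless channel with feedback is at most the cutoff rate, with equality when the zero-error capacity is positive. We determine this capacity for every channel and every moment order $\rho>0$ by a single-letter formula. For $\rho\le1$, which includes the expected list size, it equals $\min\{E_0(\rho),\Theta\}/\rho$, where $E_0$ is Gallager's function and $\Theta$ is a min–max Chernoff exponent of pairs of inputs. We also determine the erasure exponent of zero-undetected-error feedback codes above the critical rate, and at all positive rates when $\Theta\le E_0(1)$.

## 1. Introduction

### 1.1 Setting

Let $W(y|x)$ be a channel with finite alphabets $\mathcal X$ and $\mathcal Y$, Shannon capacity $C$, and zero-error capacity $C_0$. We discard outputs that no input can produce. Logarithms are natural. **We use the convention $0^0=0$**, so that $w^0=1\{w>0\}$ for $w\ge0$.

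A *strategy* of length $n$ is a tuple $f=(f_1,\dots,f_n)$ of maps $f_j:\mathcal Y^{j-1}\to\mathcal X$. Its likelihood is
$$W_f(y^n)=\prod_{j=1}^nW\big(y_j\,|\,f_j(y^{j-1})\big).$$
A feedback code assigns a strategy to each of $M$ equiprobable messages. Rate $R$ means $M=\lceil e^{nR}\rceil$. Let $L$ be the number of messages that have positive likelihood for the received sequence. The *listsize capacity with feedback* $C_{\rm fb}(\rho)$ is the supremum of the rates at which some sequence of codes has $\mathbb E[L^\rho]\to1$.

For a distribution $P$ on $\mathcal X$ and $s\in[0,1]$, put
$$h_y(P,s)=\sum_xP(x)W(y|x)^s .$$
Gallager's function is
$$E_0(\rho)=-\log\min_P\sum_y h_y\big(P,\tfrac1{1+\rho}\big)^{1+\rho}.$$
It is continuous and nondecreasing, and $0\le E_0(\rho)\le\rho C$ [7].

### 1.2 Previous results

Without feedback, the listsize capacity was studied by Forney [6], Ahlswede, Cai and Zhang [2], and Telatar [11]. With feedback, the best results we know of are due to Bunte and Lapidoth [5]. Their main theorem is
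$$C_{\rm fb}(\rho)\le E_0(\rho)/\rho,\qquad\text{with equality if }C_0>0. \tag{1}$$
Bracher, Hof and Lapidoth [4] later gave another proof of the direct part. Equality also holds if $W(y|x)$ factors as $A(x)B(y)$ on its support, but it fails for some channels of positive listsize capacity [5].

Let
$$q^\star=\max_{x,x'}\sum_{y:\,W(y|x')=0}W(y|x).$$
Then $C_{\rm fb}(\rho)>0$ exactly when $q^\star>0$, and in that case [5, Theorem IV.1] gives
$$C_{\rm fb}(\rho)\ge\frac{R^\star}{1+\rho R^\star/\log\frac1{1-q^\star}},\qquad R^\star=\sup_{\xi>0}\frac{E_0(\xi)}{\xi+\rho}.$$
These bounds leave the capacity of a general channel with $C_0=0$ undetermined.

### 1.3 New results

A *$\rho$-splitting* is a finite family $\sigma=((a_i,s_i))_{i=1}^k$ with
$$a_i>0,\qquad 0\le s_i\le1,\qquad\sum_ia_i=1+\rho,\qquad\sum_ia_is_i=1 .$$
Define
$$G(\sigma)=-\log\min_{P_1,\dots,P_k}\ \sum_y\prod_{i=1}^kh_y(P_i,s_i)^{a_i},\qquad E_*(\rho)=\inf_\sigma G(\sigma). \tag{2}$$
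Taking all $P_i$ to be the same point mass shows that $G(\sigma)\in[0,\infty]$. The unique one-term splitting gives $E_0(\rho)$. Hence $0\le E_*(\rho)\le E_0(\rho)$.

**Theorem 1.** *For every channel and every $\rho>0$,*
$$C_{\rm fb}(\rho)=E_*(\rho)/\rho .$$
*The infimum in (2) is attained by a splitting with at most $\lceil\rho\rceil+1$ terms. Moreover, for every $R>0$, the minimum over codes of length $n$ and rate $R$ satisfies*
$$\lim_{n\to\infty}\tfrac1n\log\min\mathbb E[L^\rho]=\max\{0,\ \rho R-E_*(\rho)\}.$$

For $\rho\le1$ the formula simplifies. Put
$$d_{x,x'}(t)=-\log\sum_yW(y|x)^{1-t}W(y|x')^t,\qquad g(t)=\max_{x,x'}d_{x,x'}(t),\qquad \Theta=\min_{0\le t\le1}g(t).$$

**Theorem 2.** *For every $\rho>0$ we have $E_*(\rho)\ge\min\{E_0(\rho),\Theta\}$. Equality holds for $\rho\le1$, so*
$$C_{\rm fb}(\rho)=\frac{\min\{E_0(\rho),\Theta\}}{\rho},\qquad0<\rho\le1 .$$

We have $\Theta=\infty$ exactly when two rows of $W$ have disjoint supports, that is, when $C_0>0$. Thus (1) is a special case of these theorems.

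When $C_0=0$, each $d_{x,x'}$ is continuous, concave and nonnegative on $[0,1]$. Also $g(t)=g(1-t)$ and $g(0)=\log\frac1{1-q^\star}$. It follows that $g(0)/2\le\Theta\le g(0)$. Consequently, **every channel with positive listsize capacity attains the bound (1) for all small $\rho$**, namely for $\rho\le\min\{1,\Theta/C\}$.

Our last result concerns decoders that never err and must therefore erase when $L\ge2$. Let $p_n(R)$ be the least value of $\Pr\{L\ge2\}$ over feedback codes of length $n$ and rate $R$. Nakiboğlu and Zheng [9] gave upper and lower bounds on its exponent. The sphere-packing bound with feedback, sketched by Augustin and proved in full by Nakiboğlu [8], gives another upper bound.

**Theorem 3.** *Let $C_0=0$ and $R>0$, and put $\bar E(\rho)=\min\{E_0(\rho),\Theta\}$. Every limit point of $-\frac1n\log p_n(R)$ lies between*
$$\max_{0\le\rho\le1}\,[\bar E(\rho)-\rho R]\qquad\text{and}\qquad\sup_{\rho\ge0}\,[\bar E(\rho)-\rho R].$$
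*These bounds coincide at every rate above the critical rate. If $\Theta\le E_0(1)$, they coincide at every $R>0$.*

Here the critical rate is the usual one, above which the random-coding exponent $\max_{0\le\rho\le1}[E_0(\rho)-\rho R]$ equals the sphere-packing exponent $\sup_{\rho\ge0}[E_0(\rho)-\rho R]$.

## 2. The converse

For a random strategy $F$ and a **fixed** output sequence $y^j$, define the power sums
$$Z_s(y^j)=\mathbb E_F\big[W_F(y^j)^s\big],\qquad0\le s\le1 .$$

**Lemma 4.** *For every random strategy of length $n$ and every $\rho$-splitting $\sigma$,*
$$\sum_{y^n}Z_1(y^n)Z_0(y^n)^\rho\ \ge\ \sum_{y^n}\prod_iZ_{s_i}(y^n)^{a_i}\ \ge\ e^{-nG(\sigma)} .$$

*Proof.* Hölder's inequality gives $Z_s\le Z_1^sZ_0^{1-s}$. Since $\sum a_is_i=1$ and $\sum a_i(1-s_i)=\rho$, the first inequality follows.

For the second, fix $y^{j-1}$. The numbers $Z_s(y^{j-1})$ are either all zero or all positive. In the latter case put
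$$P_i(x)=\frac{\mathbb E_F\big[W_F(y^{j-1})^{s_i}\,1\{F_j(y^{j-1})=x\}\big]}{Z_{s_i}(y^{j-1})}.$$
Then $Z_{s_i}(y^j)=Z_{s_i}(y^{j-1})\,h_{y_j}(P_i,s_i)$. So in both cases
$$\sum_{y_j}\prod_iZ_{s_i}(y^j)^{a_i}\ge e^{-G(\sigma)}\prod_iZ_{s_i}(y^{j-1})^{a_i}.$$
Induction on $j$ finishes the proof. ∎

Given a code, let $F$ be the strategy of a uniformly chosen message. Then $Z_1$ is the output distribution and $Z_0=L/M$. Hence every feedback code satisfies
$$\mathbb E[L^\rho]\ge M^\rho e^{-nE_*(\rho)}. \tag{3}$$

## 3. Achievability

Fix $\rho>0$ and $\varepsilon>0$, and write $E_*=E_*(\rho)$. The main step is to show that Lemma 4 is exponentially tight.

**Proposition 5.** *There is a constant $c$ such that, for every $n$, some random strategy of length $n$ satisfies*
$$\sum_{y^n}Z_1(y^n)Z_0(y^n)^\rho\le c\,e^{-n(E_*-4\varepsilon)} .$$

Formula (2) allows a separate input distribution for each order $s_i$, chosen with knowledge of the splitting. A coding scheme therefore has two tasks. It must work against all splittings at once, which we achieve by online learning in §3.2. It must also let each message decide which order to serve, which we achieve in §3.3 using the message's own likelihood.

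### 3.1 A finite set of responses

Let $\kappa$ be the largest value of $-\log W(y|x)$ over the positive entries of $W$. If $P$ has full support, then
$$\psi_y(P,s)=\log h_y(P,s)$$
is finite, convex and $\kappa$-Lipschitz in $s\in[0,1]$.

Choose a positive integer $K$ with $(1+\rho)\kappa/K\le\varepsilon$, and let $I_k=[\frac{k-1}K,\frac kK]$ for $1\le k\le K$. Let $J$ be the set of the $2K$ pairs $(k,s)$ in which $s$ is an endpoint of $I_k$. Define the nonempty compact polytope
$$\Lambda=\Big\{\lambda\in[0,\infty)^J:\ \sum_{(k,s)}\lambda_{k,s}=1+\rho,\ \ \sum_{(k,s)}s\lambda_{k,s}=1\Big\}.$$
A *profile* is a tuple $\mathbf P=(P_1,\dots,P_K)$ of input distributions of full support. Define $v(\mathbf P,y)\in\mathbb R^J$ by $v(\mathbf P,y)_{k,s}=\psi_y(P_k,s)$.

**Lemma 6.** *There is a finite set $\mathcal P$ of profiles such that, for each $\lambda\in\Lambda$, some $\mathbf P\in\mathcal P$ satisfies*
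$$\sum_ye^{\langle\lambda,v(\mathbf P,y)\rangle}<e^{-E_*+2\varepsilon}. \tag{4}$$

*Proof.* Given $\lambda$, put $a_k=\sum_s\lambda_{k,s}$. When $a_k>0$, put $s_k=\sum_ss\lambda_{k,s}/a_k\in I_k$. The pairs $(a_k,s_k)$ with $a_k>0$ form a $\rho$-splitting, so some distributions $P_k$ satisfy
$$\sum_y\prod_{k:\,a_k>0}h_y(P_k,s_k)^{a_k}\le e^{-E_*}.$$
By continuity we can perturb them to have full support while keeping this sum strictly below $e^{-E_*+\varepsilon}$. Let $P_k$ be uniform when $a_k=0$. The Lipschitz bound gives
$$\langle\lambda,v(\mathbf P,y)\rangle\le\sum_{k:\,a_k>0}a_k\psi_y(P_k,s_k)+\varepsilon ,$$
so (4) holds.

For a fixed profile, (4) defines a relatively open subset of $\Lambda$. These sets cover $\Lambda$, and we take a finite subcover. ∎

### 3.2 Controlling all orders in one block

**Lemma 7.** *There are a length $\ell$, random strategies $F^1,\dots,F^K$ of length $\ell$, and functions $\alpha,\beta:\mathcal Y^\ell\to\mathbb R$ such that*
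$$\mathbb E\big[W_{F^k}(\mathbf y)^s\big]\le e^{\alpha(\mathbf y)+s\beta(\mathbf y)}\qquad\text{for all }k,\ s\in I_k,\ \mathbf y\in\mathcal Y^\ell, \tag{5}$$
*and*
$$\sum_{\mathbf y}e^{(1+\rho)\alpha(\mathbf y)+\beta(\mathbf y)}\le e^{-\ell(E_*-3\varepsilon)}. \tag{6}$$

*Proof.* We use Zinkevich's online gradient method [12], in the spirit of Blackwell approachability [1, 3].

Let $\eta=\ell^{-1/2}$ and fix $\lambda_1\in\Lambda$. At time $j$, let $\mathbf P_j=(P_{j,1},\dots,P_{j,K})$ be the first profile, in a fixed ordering of $\mathcal P$, that satisfies (4) for $\lambda_j$. After seeing $y_j$, put
$$v_j=v(\mathbf P_j,y_j),\qquad\lambda_{j+1}=\Pi_\Lambda(\lambda_j+\eta v_j),$$
where $\Pi_\Lambda$ is the Euclidean projection onto $\Lambda$. Both $\lambda_j$ and $\mathbf P_j$ depend only on $y^{j-1}$.

For every $\lambda\in\Lambda$,
$$\|\lambda_{j+1}-\lambda\|^2\le\|\lambda_j-\lambda\|^2+2\eta\langle\lambda_j-\lambda,v_j\rangle+\eta^2\|v_j\|^2 .$$
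Summing over $j$ gives
$$\sum_{j=1}^\ell\langle\lambda-\lambda_j,v_j\rangle\le\frac{\sqrt\ell}2\Big((\operatorname{diam}\Lambda)^2+\max_{\mathbf P\in\mathcal P,\,y}\|v(\mathbf P,y)\|^2\Big).$$
Choose $\ell$ so large that the right side is at most $\varepsilon\ell$. With $V=\sum_jv_j$, we then have, for every $\mathbf y$,
$$\max_{\lambda\in\Lambda}\langle\lambda,V\rangle\le\sum_{j=1}^\ell\langle\lambda_j,v_j\rangle+\varepsilon\ell. \tag{7}$$

By linear programming duality there are real numbers $\alpha=\alpha(\mathbf y)$ and $\beta=\beta(\mathbf y)$ with
$$V_{k,s}\le\alpha+s\beta\quad\text{for all }(k,s)\in J,\qquad(1+\rho)\alpha+\beta=\max_{\lambda\in\Lambda}\langle\lambda,V\rangle. \tag{8}$$
Exponentiate (7) and sum over $y_\ell,y_{\ell-1},\dots,y_1$ in this order, using (4) each time. This proves (6).

Let $F^k$ draw its $j$th input from $P_{j,k}$, using fresh randomness at each time. Once the random seeds are fixed, this is a strategy in the sense of §1.1. For fixed $\mathbf y$,
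$$\log\mathbb E\big[W_{F^k}(\mathbf y)^s\big]=\sum_{j=1}^\ell\psi_{y_j}(P_{j,k},s).$$
This function is convex in $s$ and equals $V_{k,s}$ at the two endpoints of $I_k$. By (8) it is at most $\alpha+s\beta$ on all of $I_k$, which is (5). ∎

### 3.3 Proof of Proposition 5

Let $D=\ell\kappa+\max_{\mathbf y}|\beta(\mathbf y)|$. Choose $\delta>0$ with $(1+\rho)\delta D^2/8\le\varepsilon$, and define
$$\phi(u)=\delta^{-1}\log(1+e^{\delta u}).$$
Then
$$\phi(u)\ge\max\{0,u\},\qquad0<\phi'<1,\qquad0<\phi''\le\delta/4 .$$

First let $n=N\ell$. The random strategy keeps a score, starting from $u_0=0$. In block $b=1,\dots,N$ it does the following.

1. It takes the least $k$ with $\phi'(u_{b-1})\in I_k$.
2. It runs a fresh independent copy of $F^k$. Let $\mathbf y_b$ be the output block and $w_b$ the likelihood of $\mathbf y_b$ under this copy.
3. If $w_b>0$, it sets $u_b=u_{b-1}+\log w_b-\beta(\mathbf y_b)$. Otherwise it sets $u_b=u_{b-1}$.

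Fix the whole output sequence $y^n=(\mathbf y_1,\dots,\mathbf y_N)$. With the expectation taken over the strategy only, put
$$\Phi_b=\mathbb E\big[1\{w_1\cdots w_b>0\}\,e^{\phi(u_b)}\big],\qquad\Phi_0=2^{1/\delta}.$$
Write $s=\phi'(u_{b-1})$. Since $|u_b-u_{b-1}|\le D$, Taylor's theorem gives
$$1\{w_b>0\}\,e^{\phi(u_b)}\le e^{\phi(u_{b-1})}\,w_b^s\,e^{-s\beta(\mathbf y_b)+\delta D^2/8}.$$
Given the randomness of the earlier blocks, $s$ and $k$ are fixed and $s\in I_k$. So (5) applies, and the terms in $\beta$ cancel:
$$\Phi_b\le\Phi_{b-1}\,e^{\alpha(\mathbf y_b)+\delta D^2/8}.$$

Because $\phi\ge0$, we have $Z_0(y^n)\le\Phi_N$. When the likelihood $w_1\cdots w_N$ is positive, it equals $\exp(u_N+\sum_b\beta(\mathbf y_b))$. Because $\phi(u)\ge u$, this gives $Z_1(y^n)\le\Phi_N\exp\sum_b\beta(\mathbf y_b)$. Therefore
$$Z_1(y^n)Z_0(y^n)^\rho\le2^{(1+\rho)/\delta}\,e^{N\varepsilon}\prod_{b=1}^Ne^{(1+\rho)\alpha(\mathbf y_b)+\beta(\mathbf y_b)} .$$
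By (6), the sum over $y^n$ is at most $2^{(1+\rho)/\delta}e^{-n(E_*-4\varepsilon)}$.

For general $n$, append fewer than $\ell$ copies of a fixed input letter. This leaves $\sum Z_1Z_0^\rho$ unchanged, so $c=2^{(1+\rho)/\delta}e^{\ell E_*}$ works. ∎

### 3.4 From random strategies to codes

This step is the random-coding argument of [5, 6], applied to strategies. Draw the $M$ strategies independently as in Proposition 5. Averaged over the code,
$$\mathbb E[L^\rho]=\sum_{y^n}Z_1(y^n)\,\mathbb E\big[(1+B)^\rho\big],$$
where $B$ is binomial with parameters $M-1$ and $Z_0(y^n)$.

Put $\nu=MZ_0(y^n)$ and $\gamma=\exp(e^\rho-1)$. For $z\ge0$ we have $\mathbb Ee^{zB}\le\exp(\nu(e^z-1))$. As in [5, Lemma A.1], convexity of the exponential now gives two bounds.

- If $\nu\le1$, then $\mathbb E(1+B)^\rho\le\mathbb Ee^{\rho B}\le\gamma^\nu\le1+\gamma\nu$.
- If $\nu>1$, then $\mathbb E(1+B)^\rho\le\nu^\rho\,\mathbb Ee^{\rho B/\nu}\le\gamma\nu^\rho$.

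In both cases $\mathbb E(1+B)^\rho\le1+\gamma\min\{1,\nu\}+\gamma\nu^\rho$. Proposition 5 gives
$$\Delta_n:=\sum_{y^n}Z_1(y^n)\,\nu^\rho\le c\,M^\rho e^{-n(E_*-4\varepsilon)} . \tag{9}$$
The sum $\sum Z_1\min\{1,\nu\}$ is at most $\Delta_n$ if $\rho\le1$. By Jensen's inequality it is at most $\Delta_n^{1/\rho}$ if $\rho\ge1$. Hence some deterministic code has
$$\mathbb E[L^\rho]\le1+\gamma\Delta_n^{\min\{1,1/\rho\}}+\gamma\Delta_n. \tag{10}$$

Since $\varepsilon$ is arbitrary, every rate below $E_*/\rho$ is achievable. Together with (3) and $L\ge1$, the bounds (9) and (10) prove both the capacity formula and the exponent formula in Theorem 1.

## 4. Evaluating the formula

Call a term $(a_i,s_i)$ *light* if $a_i\le1$, and write $t_i=a_is_i$. For a light term, the sum in (2) is concave in $P_i$. It is therefore minimized when $P_i$ is a point mass at some $x_i$, and the term then contributes the factor $W(y|x_i)^{t_i}$. In particular, $G(\sigma)$ depends on a light term only through $t_i$.

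### 4.1 End of the proof of Theorem 1

*Number of terms.* Suppose $\sigma$ has $k\ge\rho+2$ terms. Let $l$ of them be light, with weights $a_i$ summing to $A$. Then
$$A\le1+\rho-(k-l)\le l-1 .$$
This forces $l\ge1$, hence $A>0$, hence $l\ge2$.

Replace two of the light exponents $t_i$ by their sum. Since all the $t_i$ sum to one, we obtain numbers $t'_1,\dots,t'_{l-1}\in[0,1]$, and $\sum t'_j\le A\le l-1$. So for some $\theta\in[0,1]$ the weights
$$a'_j=t'_j+\theta(1-t'_j)\in[t_j',1]$$
sum to $A$. These weights are positive. This is clear if $\theta>0$, and if $\theta=0$ then every light term had $t_i=a_i>0$.

Replace the light terms of $\sigma$ by the terms $(a'_j,t'_j/a'_j)$. The result is a $\rho$-splitting with $k-1$ terms. Its minimization in (2) is the old one with two of the letters $x_i$ forced to be equal, so $G$ does not increase. Repeating the step, we reach $k<\rho+2$, that is, $k\le\lceil\rho\rceil+1$.

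*Attainment.* Take splittings $\sigma_n$ with $G(\sigma_n)\to E_*$, with a fixed number of terms and with convergent parameters. Deleting the terms whose weight tends to zero leaves a limit splitting $\sigma$. In the sum for $\sigma_n$, use the optimal distributions of $\sigma$ and bound the deleted factors by one. This gives $e^{-E_*}=\lim e^{-G(\sigma_n)}\le e^{-G(\sigma)}$, so $\sigma$ attains the infimum. ∎

### 4.2 Proof of Theorem 2

The one-term splitting gives $E_0(\rho)$. If $\sigma$ has at least two terms, take $P_1$ to be the point mass at $x'$ and all other $P_i$ to be the point mass at $x$. Optimizing over $x$ and $x'$ gives $G(\sigma)\ge g(t_1)\ge\Theta$. This proves the inequality.

Now let $\rho\le1$ and $t\in[0,1]$. Put
$$t_1=t,\qquad t_2=1-t,\qquad a_i=t_i+\rho(1-t_i),\qquad s_i=t_i/a_i .$$
This is a $\rho$-splitting with two light terms, so $G(\sigma)=g(t)$. Hence $E_*(\rho)\le\Theta$. ∎

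### 4.3 Examples

**The channel of [5, Figure 2].** Bunte and Lapidoth showed that (1) can be strict using
$$W=\begin{pmatrix}1-p&p&0\\p&1-p&0\\\frac{1-q}2&\frac{1-q}2&q\end{pmatrix}.$$
Let $0<p<\frac12$ and $0<q\le\frac12-\sqrt{p(1-p)}$. Then, for **every** $\rho>0$,
$$C_{\rm fb}(\rho)=\rho^{-1}\min\{E_0(\rho),\,-\log(1-q)\}.$$
For the upper bound, use the splitting $((1,1),(\rho,0))$. The first two outputs contribute at least $1-q$ to the sum in (2).

For the lower bound, number the rows $1,2,3$. We have $d_{3,1}(0)=-\log(1-q)$ and
$$e^{-2d_{3,1}(1/2)}=(1-q)\big(\tfrac12+\sqrt{p(1-p)}\big)\le(1-q)^2 .$$
Concavity of $d_{3,1}$ and symmetry of $g$ give $\Theta\ge-\log(1-q)$, and Theorem 2 applies.

**Interior values of $t$ matter.** Take the rows $(0.5,0.5,0)$, $(0.45,0.45,0.1)$ and $(0.98,0.01,0.01)$. The value $g(0)=-\log0.9$ is attained only by $d_{2,1}$, and $d_{2,1}(t)=(1-t)g(0)$. Hence $\Theta<g(0)$. The uniform distribution on inputs 1 and 3 gives
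$$e^{-E_0(1)}\le\tfrac12\big(1.7+\sqrt{0.005}\big)<0.9 .$$
Thus $C_{\rm fb}(1)=\Theta<\log\frac1{1-q^\star}<E_0(1)$.

**The range $\rho\le1$ in Theorem 2 is sharp.** Take $r\ge3$ inputs, and let the output be a uniformly random two-element set of inputs that contains the transmitted one. Then $\Theta=\log(r-1)$. For any splitting, uniform distributions make the sum in (2) equal to $(2/r)^\rho$. So for each $\rho>1$ and all large $r$,
$$E_*(\rho)\ge\rho\log(r/2)>\Theta .$$

## 5. Proof of Theorem 3

### 5.1 The lower bound on the exponent

Let $0<\rho\le1$. For the random code of §3.4, the union bound gives
$$\Pr\{L\ge2\}\le\sum_{y^n}Z_1(y^n)\min\{1,\nu\}\le\Delta_n .$$
The lower bound now follows from (9) and Theorem 2.

### 5.2 The upper bound on the exponent

We combine Augustin's idea of changing measure in subblocks [8] with a straight-line argument [10] that ends in a two-message bound, as in [9]. The switch between the two parts occurs at a stopping time.

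Let $U(r)=\sup_{\rho\ge0}[\bar E(\rho)-\rho r]$. For $r>0$ this function is convex with values in $[0,\Theta]$, so it is continuous. Fix $0<r<R$ and write
$$U=U(r),\qquad\bar\rho=(\Theta-U)/r .$$
If $0\le\rho<\bar\rho$, then $\Theta-\rho r>U\ge\bar E(\rho)-\rho r$, so $\bar E(\rho)=E_0(\rho)$. Using continuity and $E_0(0)=0$, we get
$$E_0(\rho)-\rho r\le U\qquad(0\le\rho\le\bar\rho). \tag{11}$$

**Likelihood classes.** Take any code of length $n$ and rate $R$. Fix a block length $\ell$ and put $N=\lfloor n/\ell\rfloor$. The likelihood of one block takes at most $T=(\ell+1)^{|\mathcal X||\mathcal Y|}$ positive values.

Let $S_0$ be the message set. Let $S_j$ consist of the messages in $S_{j-1}$ whose likelihood for the $j$th output block, given the earlier outputs, equals that of the transmitted message. Let $\mathcal F_j$ be generated by the first $j$ output blocks and $S_1,\dots,S_j$. Given $\mathcal F_j$, the transmitted message is uniform on $S_j$. Put
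$$\xi_j=\log\frac{|S_{j-1}|}{|S_j|}\ge0,\qquad\chi_j(\rho)=\log\mathbb E\big[e^{-\rho\xi_j}\,\big|\,\mathcal F_{j-1}\big].$$

Condition on $\mathcal F_{j-1}$. Each output block $\mathbf y$ divides the messages of $S_{j-1}$ that can produce it into at most $T$ classes of equal likelihood. Let class $i$ have likelihood $w_i$ and contain a fraction $\pi_i$ of $S_{j-1}$. The pair $(\mathbf y,i)$ has probability $w_i\pi_i$. The power-mean inequality and Lemma 4 with the one-term splitting give
$$e^{\chi_j(\rho)}=\sum_{\mathbf y}\sum_iw_i\pi_i^{1+\rho}\ge T^{-\rho}\sum_{\mathbf y}\Big(\sum_i\pi_iw_i^{1/(1+\rho)}\Big)^{1+\rho}\ge T^{-\rho}e^{-\ell E_0(\rho)}. \tag{12}$$
Also $\mathbb E[e^{\xi_j}|\mathcal F_{j-1}]=\sum_{\mathbf y,i}w_i\le T|\mathcal Y|^\ell$. Hence
$$\mathbb E[\xi_j^2|\mathcal F_{j-1}]\le H^2,\qquad\text{where }H=(2T|\mathcal Y|^\ell)^{1/2} .$$

**Change of measure.** Let $\rho_j$ be the least minimizer of $\chi_j(\rho)+\rho\ell r$ on $[0,\bar\rho]$. It is $\mathcal F_{j-1}$-measurable. Define a probability measure $Q$ whose density on $\mathcal F_j$, with respect to the true law, is
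$$\Gamma_j=\prod_{i\le j}e^{-\rho_i\xi_i-\chi_i(\rho_i)} .$$
Let $\mu_j=\mathbb E_Q[\xi_j|\mathcal F_{j-1}]=-\chi_j'(\rho_j)$. Reweighting by a nonincreasing function of $\xi_j$ cannot increase the mean of $\xi_j^2$. So $\mathbb E_Q[\xi_j^2|\mathcal F_{j-1}]\le H^2$ and $0\le\mu_j\le H$.

Optimality of $\rho_j$ gives $(\ell r-\mu_j)(\rho-\rho_j)\ge0$ for all $\rho\in[0,\bar\rho]$. Equivalently, $\rho_j(\mu_j-\ell r)=\bar\rho(\mu_j-\ell r)^+$. With (11) and (12), this yields
$$-\rho_j\mu_j-\chi_j(\rho_j)\le\ell U+\bar\rho\log T-\bar\rho(\mu_j-\ell r)^+. \tag{13}$$

**Stopping.** Let $\tau$ be the largest $j\in\{0,\dots,N\}$ with $\mu_1+\dots+\mu_j\le N\ell r$. Since $\{\tau\ge j\}\in\mathcal F_{j-1}$, this is a stopping time. It satisfies
$$\sum_{j\le\tau}(\mu_j-\ell r)^+\ge(N-\tau)\ell r-H. \tag{14}$$
Indeed, (14) is trivial if $\tau=N$, and otherwise $\sum_{j\le\tau}\mu_j>N\ell r-H$.

Let $\mathcal A\in\mathcal F_\tau$ be the event that both
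$$\sum_{j\le\tau}(\xi_j-\mu_j)\qquad\text{and}\qquad\sum_{j\le\tau}\rho_j(\xi_j-\mu_j)$$
have absolute value at most $N^{2/3}$. These are stopped $Q$-martingales with variances at most $NH^2$ and $N\bar\rho^2H^2$. By Chebyshev's inequality, $Q(\mathcal A)\ge\frac12$ for large $n$, uniformly over codes.

On $\mathcal A$, for large $n$,
$$\log|S_\tau|\ge nR-N\ell r-N^{2/3}>0,$$
so $|S_\tau|\ge2$. Also on $\mathcal A$, by (13), (14) and $\bar\rho r=\Theta-U$,
$$\log\Gamma_\tau\le N\ell U-(N-\tau)\ell\Theta+N\bar\rho\log T+\bar\rho H+N^{2/3}. \tag{15}$$

**The remaining channel uses.** Condition on $\mathcal F_\tau$ and put $n'=n-\tau\ell\le(N-\tau+1)\ell$. Take two distinct messages in $S_\tau$, and let $w$ and $w'$ be their likelihoods for the last $n'$ outputs. Choose $t$ with $g(t)=\Theta$. Summing over these outputs from last to first gives
$$e^{-n'\Theta}\le\sum w^{1-t}(w')^t\le\sum\big((1-t)w+tw'\big)\,1\{ww'>0\}.$$
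So for at least one of the two messages, the conditional probability of $L\ge2$ when that message is sent is at least $e^{-n'\Theta}$. This therefore holds for all messages in $S_\tau$ except at most one. On $\mathcal A$ we obtain $\Pr\{L\ge2\,|\,\mathcal F_\tau\}\ge\frac12e^{-n'\Theta}$.

By (15),
$$\Pr\{L\ge2\}\ge\tfrac12\,\mathbb E_Q\big[1_{\mathcal A}\,\Gamma_\tau^{-1}e^{-n'\Theta}\big]\ge\tfrac14\exp\big(-N\ell U-N\bar\rho\log T-\bar\rho H-\ell\Theta-N^{2/3}\big).$$
Hence
$$\limsup_{n\to\infty}-\tfrac1n\log p_n(R)\le U(r)+\frac{\bar\rho\log T}{\ell}.$$
Letting $\ell\to\infty$ and then $r\uparrow R$ proves the upper bound.

### 5.3 When the bounds coincide

If $\Theta\le E_0(1)$, then $\bar E$ is constant on $[1,\infty)$, so the two bounds agree for all $R>0$. If $\Theta>E_0(1)$, the lower bound is the random-coding exponent and the upper bound is at most the sphere-packing exponent. These agree above the critical rate. ∎

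Theorem 3 does not in general determine the erasure exponent below the critical rate when $\Theta>E_0(1)$. We also do not know whether the bound $\lceil\rho\rceil+1$ on the number of terms in Theorem 1 can be reduced for $\rho>1$.
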